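\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\def\FF{{\mathbb F}}
\def\Ab{{\mathbb A}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Gm{{\mathbb G}_m}
\def\OO{{\mathcal O}}
\def\Div{{\rm Div}}
\def\dv{{\rm div}}
\def\Pic{{\rm Pic}}
\def\Nm{{\rm Nm}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Ker{{\rm Ker}}

\title{A direct computation of the orthogonal to principal ideles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Gorchinskiy's description of the ideles on a curve that pair trivially with all rational functions under the tame symbol. The ground field is arbitrary.
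\end{abstract}

\maketitle

\section{Introduction}

The function field $K$ of a smooth projective curve $X$ over a field $k$ is its own orthogonal for the residue pairing on the adeles $\Ab_X$. When $k$ is finite, this duality underlies the Tate--Iwasawa approach to the zeta-function. On ideles, the role of the residue pairing is taken by the product of the norms of the tame symbols,
$$
(\cdot,\cdot)_X\;:\;\Ab_X^*\times \Ab_X^*\longrightarrow k^*\,.
$$
The orthogonal $K^{*\,\bot}$ contains $K^*$, by Weil reciprocity, and it contains the kernel $U$ of the pairing. What else it contains is measured by the group
$$
Q=K^{*\,\bot}/(K^*\cdot U)\,.
$$

Mu\~noz Porras, Navas Vicente, Pablos Romo, and Plaza Mart\'in~\cite{MP} related the orthogonal to the Picard group of $X$. Gorchinskiy~\cite[Theor.\,6, Rem.\,7, Theor.\,14]{Gor2} then described $Q$ for all $k$. His proof starts from a general study of pairs of isotropic subgroups. For infinite $k$, it uses an idelic model of the Poincar\'e biextension~\cite{Gor1}, which rests on the central extension of Arbarello, De Concini, and Kac. For finite $k$, where $Q$ is trivial, it uses the non-degeneracy of the Weil pairing, Howe's formula for this pairing, Lang's theorem, and the first inequality of class field theory.

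This note proves the same results without these tools. For infinite $k$, we read off the kernel and the image of the divisor class map $Q\to\Pic^0(X)$ from the formula for the symbol of an idele and a unit idele, see Proposition~\ref{prop:main} and Theorem~\ref{theo:infinite}. For example, if $k$ is infinite and $k^*$ is divisible, the outcome is the exact sequence
$$
1\longrightarrow \Hom\big(\Pic^0(X),k^*\big)\longrightarrow Q\longrightarrow\Pic^0(X)\longrightarrow 0\,.
$$
The idea of viewing unit ideles as characters of divisors is taken from~\cite{Gor2}. Used directly, it needs no hypothesis on norm maps, so we also obtain the general formulas stated without proof in~\cite[Rem.\,7]{Gor2}, see Remark~\ref{rmk:general}. The Poincar\'e biextension enters only through one classical identity, Lemma~\ref{lem:sigma}, which we prove by finding the divisor of a function on $\PP^1$.

For finite $k$, we prove that $K^{*\,\bot}=K^*\cdot U$ by counting twice: effective divisors in Lemma~\ref{lem:powers} and $S$-units in Theorem~\ref{theo:finite}. Both counts have classical origins. The first is a finite form of the comparison of poles of zeta-functions, and the second goes back to Chevalley's proof of the second inequality, see~\cite[Ch.\,VI]{AT}. The equality itself is a known consequence of class field theory, cf.~\cite[\S\,XIII.5]{Wei}. The closest elementary work is that of Hess~\cite{Hes} and of Hess and Massierer~\cite{HM} on the non-degeneracy of the Tate pairing, where a local-global statement is also combined with a comparison of orders. We do not pass through the Tate pairing, and we need no Artin map, density theorem, or divisor of degree one. The only global inputs are Weil reciprocity, the standard bounds for dimensions of linear systems, and the finiteness of class numbers.

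\section{Tame symbol and unit ideles}

Throughout, $X$ is a smooth projective geometrically irreducible curve over $k$ and $K=k(X)$. For a closed point $x\in X$, let $K_x$ be the completion of $K$ at $x$, with valuation $\nu_x$, ring of integers $\widehat\OO_x$, and residue field $k(x)$. Put $d_x=[k(x):k]$, and let $d\geqslant 1$ generate the image of $\deg\colon\Div(X)\to\Z$, so that $d$ is the greatest common divisor of the $d_x$. An idele $f$ has the divisor $\dv(f)=\sum_x\nu_x(f_x)\cdot x$, whose degree we denote by $\deg(f)$. The ideles with zero divisor form the group of unit ideles $\OO^*=\prod_x\widehat\OO_x^*$.

The global tame symbol pairing is the antisymmetric bilinear pairing
$$
(f,g)_X=\prod_{x\in X}\Nm_{k(x)/k}\Big(\big((-1)^{\nu_x(f_x)\nu_x(g_x)}f_x^{-\nu_x(g_x)}g_x^{\nu_x(f_x)}\big)(x)\Big)\,,\qquad f,g\in\Ab_X^*\,.
$$
Its kernel is denoted by $U$. The Weil reciprocity law states that $(K^*,K^*)_X=1$.

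Given a divisor $D=\sum_x n_x\cdot x$ and an idele $u$ that is a unit on the support of $D$, put $u(D)=\prod_x\Nm_{k(x)/k}\big(u_x(x)\big)^{n_x}$, the product being taken over this support. By the definition of the pairing,
\begin{equation}\label{eq:unit}
(f,u)_X=u\big(\dv(f)\big)\qquad\text{for all } f\in\Ab_X^*\,,\ u\in\OO^*\,.
\end{equation}
In particular, $(f,c)_X=c^{\deg(f)}$ for $c\in k^*$.

For an abelian group $A$, write $A^\vee=\Hom(A,k^*)$. Consider the homomorphism
$$
\rho\;:\;\OO^*\longrightarrow \Div(X)^\vee=\mbox{$\prod\limits_{x\in X}k^*$}\,,\qquad u\longmapsto\big(D\mapsto u(D)\big)\,.
$$
Its image is $\Gamma=\prod_x\Gamma_x$, where $\Gamma_x=\Nm_{k(x)/k}\big(k(x)^*\big)$. We regard $\Pic(X)^\vee$ as a subgroup of $\Div(X)^\vee$. We begin by recalling the description of $U$ from~\cite{Gor2}, with a proof.

\begin{lemma}\label{lem:U}
\hspace{0cm}
\begin{itemize}
\item[(i)]
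If $k$ is infinite, then $U=\Ker(\rho)$.
\item[(ii)]
If $k=\FF_q$ and $n=q-1$, then $U=(\Ab_X^*)^n$ and each group $K_x^*/(K_x^*)^n$ has order~$n^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Formula~\eqref{eq:unit} shows that $U\cap\OO^*=\Ker(\rho)$, and that $c^{\nu_x(f_x)}=1$ whenever $f\in U$ and $c\in\Gamma_x$.

(i) The group $\Gamma_x\supset (k^*)^{d_x}$ is infinite, so $U\subset\OO^*$.

(ii) Here $\Gamma_x=k^*$ is cyclic of order $n$, so $(\Ab_X^*)^n\subset U\subset(\Ab_X^*)^n\cdot\OO^*$. The norm maps the cyclic group $k(x)^*$ onto $k^*$, hence has kernel $(k(x)^*)^n$. By Hensel's lemma, it induces an isomorphism $\widehat\OO_x^*/(\widehat\OO_x^*)^n\simeq k^*$. Thus $\Ker(\rho)=(\OO^*)^n$, which gives the first claim. The second follows because $K_x^*\simeq\Z\times\widehat\OO_x^*$.
\end{proof}

\section{Poincar\'e biextension}\label{sec:Poincare}

Let $J$ be the Jacobian of $X$ and let $\ell\in\Pic^0(X)\subset J(k)$. The part of the Poincar\'e biextension that lies over $\{\ell\}\times J$ is a commutative algebraic group $G_\ell$, an extension of $J$ by $\Gm$. The preimage $P_\ell\subset G_\ell(k)$ of $\Pic^0(X)$ is an extension of $\Pic^0(X)$ by $k^*$. Its class defines a homomorphism
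$$
\theta\;:\;\Pic^0(X)\longrightarrow\Ext^1\big(\Pic^0(X),k^*\big)\,,\qquad \ell\longmapsto[P_\ell]\,.
$$

Let $k^s\subset\bar k$ be the separable and algebraic closures of $k$. We use two standard facts. The first is the autoduality of $J$, see~\cite[\S\,6]{Mil}: for any $x_0\in X(k^s)$, the pull-back of the $\Gm$-torsor $G_\ell$ along
$$
j\;:\;X_{k^s}\longrightarrow J_{k^s}\,,\qquad x\longmapsto[x-x_0]\,,
$$
has class $\ell$. (The opposite sign convention replaces $\theta$ by $-\theta$ and does not change $\Ker(\theta)$.) The second is that the $N$-th symmetric power of $X$ represents families of effective divisors of degree $N$, and every symmetric morphism from $X^N$ factors through it, see~\cite[\S\,3]{Mil}. The same holds for open subsets of $X$.

The identity in the next lemma is the defining relation of Deligne's pairing~\cite[\S\,1.3]{Del}. We derive it by taking a trace to $\PP^1$, as in the theory of local symbols~\cite[Ch.\,III]{Ser}.

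\begin{lemma}\label{lem:sigma}
Let $E$ be a divisor of degree zero with class $\ell$, and let $\Div^0_E(X)$ be the group of degree zero divisors disjoint from $E$. There is a homomorphism $\sigma\colon\Div_E^0(X)\to P_\ell$ lifting the class map such that $\sigma\big(\dv(\psi)\big)=\psi(E)$ for all $\psi\in K^*$ with $\dv(\psi)\in\Div^0_E(X)$.
\end{lemma}
\begin{proof}
By autoduality, the torsor $j^*G_\ell$ has a rational section with divisor $E$. In other words, $j$ lifts to a rational map $s$ to $G_\ell$, defined over $k^s$, such that $s/t$ is regular wherever $t$ is a local equation of $E$. For a degree zero divisor $D=\sum n_i\cdot x_i$ on $X_{\bar k}$ disjoint from $E$, put
$$
\sigma(D)=\prod s(x_i)^{n_i}\in G_\ell(\bar k)\,.
$$
This point lies over $[D]$. Another choice of $x_0$ and $s$ multiplies $s$ by a morphism from $X_{k^s}$ to a fiber of $G_\ell\to J$. The fibers are affine, so this morphism is constant and $\sigma$ is unchanged. Suppose that $D$ is defined over $k$. Its positive and negative parts are $k$-points of a symmetric power, so $\sigma(D)\in G_\ell(k^s)$. Being independent of choices, $\sigma(D)$ is Galois invariant. Thus $\sigma(D)\in P_\ell$.

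We check the identity over $\bar k$. It is clear for constant $\psi$, so assume that $\psi\colon X\to\PP^1$ is finite. The divisors $\psi^*(z)$ are all linearly equivalent, hence
$$
R(z)=\sigma\big(\psi^*(z)-\psi^*(\infty)\big)
$$
is a rational map from $\PP^1$ to $\Gm$, with $R(\infty)=1$. Given $z_0\in\PP^1$, choose a rational function $t$ that is a local equation of $E$ at all points over $z_0$. The decomposition $s=t\cdot(s/t)$ shows that $R/\Nm_\psi(t)$ is regular and invertible at $z_0$. Therefore $\dv(R)=\psi_*E$. Writing $E=\sum e_i\cdot y_i$ and using $\sum e_i=0$, we get
$$
R(z)=\prod\big(z-\psi(y_i)\big)^{e_i}\,,\qquad \sigma\big(\dv(\psi)\big)=R(0)=\psi(E)\,.
$$
This is the required identity.
\end{proof}

\begin{cor}\label{cor:theta}
Let $f$ be an idele of degree zero. Then $\theta[\dv(f)]=0$ if and only if there is $\lambda\in\Div(X)^\vee$ such that
\begin{equation}\label{eq:lambda}
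\lambda\big(\dv(\psi)\big)=(f,\psi)_X\qquad\text{for all }\psi\in K^*\,.
\end{equation}
\end{cor}
\begin{proof}
Put $E=\dv(f)$ and $\ell=[E]$. By~\eqref{eq:unit}, multiplying $f$ by a unit idele does not affect the solvability of~\eqref{eq:lambda}, so we may take $f_x=1$ outside $E$. Then $(f,\psi)_X=\psi(E)$ when $\dv(\psi)$ is disjoint from $E$. For any $\psi$, the value $(f,\psi)_X$ depends only on $\dv(\psi)$, because $\deg(f)=0$. By weak approximation, $\Div^0(X)=\Div_E^0(X)+\dv(K^*)$. Hence $\sigma$ extends to a lift $\Div^0(X)\to P_\ell$ of the class map with $\sigma\big(\dv(\psi)\big)=(f,\psi)_X$ for all $\psi\in K^*$.

The homomorphisms lifting the class map are exactly the $\sigma/\lambda$ with $\lambda\in\Div^0(X)^\vee$. The extension $P_\ell$ splits if and only if one of them is trivial on principal divisors, which is condition~\eqref{eq:lambda}. Finally, any such $\lambda$ extends to $\Div(X)\simeq\Div^0(X)\oplus\Z$.
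\end{proof}

\section{The case of an infinite field of constants}

In this section, $k$ is infinite. Every $f\in K^{*\,\bot}$ is orthogonal to the constants and so has degree zero. As $U\subset\OO^*$, the rule $f\mapsto[\dv(f)]$ defines a homomorphism from $Q=K^{*\,\bot}/(K^*\cdot U)$ to $\Pic^0(X)$.

\begin{prop}\label{prop:main}
This homomorphism is part of an exact sequence
$$
1\longrightarrow\frac{\Gamma\cap\Pic(X)^\vee}{\rho(k^*)}\longrightarrow Q\longrightarrow\Ker(\theta)\stackrel{\omega}\longrightarrow\frac{\Div(X)^\vee}{\Gamma\cdot\Pic(X)^\vee}\,,
$$
where $\omega[\dv(f)]$ is the class of any solution $\lambda$ of~\eqref{eq:lambda}.
\end{prop}
\begin{proof}
An element of $Q$ with trivial divisor class is represented by a unit idele $u$, unique modulo $k^*\cdot U$. By Lemma~\ref{lem:U}(i), the map $\rho$ identifies $\OO^*/U$ with $\Gamma$. By~\eqref{eq:unit}, we have $u\in K^{*\,\bot}$ if and only if $\rho(u)\in\Pic(X)^\vee$. This gives the kernel.

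Now let $f$ be an idele of degree zero. The ideles with the same divisor class are the products $f\varphi u$ with $\varphi\in K^*$ and $u\in\OO^*$. By Weil reciprocity and~\eqref{eq:unit},
$$
(f\varphi u,\psi)_X=(f,\psi)_X\cdot u\big(\dv(\psi)\big)^{-1}\,,\qquad\psi\in K^*\,.
$$
So $[\dv(f)]$ comes from $Q$ if and only if~\eqref{eq:lambda} has a solution in $\Gamma$. By Corollary~\ref{cor:theta}, solutions in $\Div(X)^\vee$ exist exactly when $[\dv(f)]\in\Ker(\theta)$. They then form a coset of $\Pic(X)^\vee$, and replacing $f$ by $f\varphi u$ multiplies this coset by $\rho(u)^{-1}$. Thus $\omega$ is a well-defined homomorphism whose kernel is the image of $Q$.
\end{proof}

\begin{theo}[{\cite[Theor.\,6]{Gor2}}]\label{theo:infinite}
Let $k$ be an infinite field.
\begin{itemize}
\item[(i)]
If $\Nm_{l/k}(l^*)=k^*$ for all finite extensions $l$ of $k$, then $Q$ has a filtration $Q=F^0\supset F^1\supset F^2\supset F^3=0$ such that
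$$
F^0/F^1\simeq\Ker(\theta)\,,\qquad F^1/F^2\simeq\Hom\big(\Pic^0(X),k^*\big)\,,\qquad F^2\simeq k^*/(k^*)^d\,.
$$
\item[(ii)]
If $k^*$ is divisible, then $Q$ fits into an exact sequence
$$
1\longrightarrow\Hom\big(\Pic^0(X),k^*\big)\longrightarrow Q\longrightarrow\Pic^0(X)\longrightarrow 0\,.
$$
\end{itemize}
\end{theo}
\begin{proof}
(i) We have $\Gamma=\Div(X)^\vee$. By Proposition~\ref{prop:main}, the group $Q$ maps onto $\Ker(\theta)$ with kernel $F^1=\Pic(X)^\vee/\rho(k^*)$. A divisor of degree $d$ gives a splitting $\Pic(X)\simeq\Pic^0(X)\oplus\Z$. Then $\Pic(X)^\vee\simeq\Pic^0(X)^\vee\times k^*$, and $\rho(c)$ corresponds to $(1,c^d)$. Hence
$$
F^1\simeq\Pic^0(X)^\vee\times k^*/(k^*)^d\,,
$$
and we let $F^2$ be the second factor.

(ii) Part (i) applies, since $\Nm_{l/k}(c)=c^{[l:k]}$ for $c\in k^*$. Divisibility makes both $k^*/(k^*)^d$ and $\Ext^1\big(\Pic^0(X),k^*\big)$ trivial.
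\end{proof}

Section~\ref{sec:Poincare} can be skipped for part (ii). Indeed, homomorphisms to a divisible group extend from subgroups, so~\eqref{eq:lambda} is solvable for every $f$ of degree zero.

\begin{remark}\label{rmk:general}
Proposition~\ref{prop:main} also yields the filtration of~\cite[Rem.\,7]{Gor2} for an arbitrary infinite field. For $c\in k^*$, let $\iota(c)$ be the character $D\mapsto c^{\deg(D)/d}$. The restriction map $\Div(X)^\vee\to\Div^0(X)^\vee$ is surjective with kernel $\iota(k^*)$, and the preimage of $\Pic^0(X)^\vee$ is $\Pic(X)^\vee$. Also, $\rho(k^*)=\iota(k^*)^d$. Let $\overline\Gamma$ be the image of $\Gamma$ in $\Div^0(X)^\vee$, and put
$$
F^1=\big(\Gamma\cap\Pic(X)^\vee\big)/\iota(k^*)^d\,,\qquad F^2=\big(\Gamma\cap\iota(k^*)\big)/\iota(k^*)^d\,.
$$
Then $F^1/F^2\simeq\overline\Gamma\cap\Pic^0(X)^\vee$ and $Q/F^1\simeq\Ker(\omega)$, and the target of $\omega$ is the cokernel of the map $\Pic^0(X)^\vee\to\Div(X)^\vee/\big(\iota(k^*)\cdot\Gamma\big)$.
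\end{remark}

\section{The case of a finite field of constants}

Now let $k=\FF_q$ and $n=q-1$. We use the following facts about a smooth projective irreducible curve of genus $g$ over a finite field, see~\cite[\S\S\,1.4, 5.1]{Sti}. Its group $\Pic^0$ is finite. A complete linear system of degree $a\geqslant 0$ is a projective space, possibly empty, of dimension at least $a-g$ and at most $a$. Here degrees and dimensions are taken over the full field of constants of the curve.

\begin{lemma}\label{lem:powers}
We have $K^*\cap U=(K^*)^n$.
\end{lemma}
\begin{proof}
The inclusion $(K^*)^n\subset U$ is clear. Take $\varphi\in K^*\cap U$, put $L=K(\varphi^{1/n})$, and suppose that $m=[L:K]\geqslant 2$. Let $Y$ be the smooth projective curve with function field $L$. By Lemma~\ref{lem:U}(ii), the polynomial $T^n-\varphi$ has a root in each $K_x$. Multiplying this root by the elements of $k^*$ gives $n$ distinct roots. Hence $L\otimes_KK_x\simeq K_x^m$, that is, $Y$ has $m$ points over $x$, all with residue field $k(x)$.

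For each $x$, choose two distinct points $x'$ and $x''$ over it, and extend this notation to divisors by linearity. The map
$$
(D_1,D_2)\longmapsto D_1'+D_2''
$$
is an injection from pairs of effective divisors on $X$ to effective divisors on $Y$, and it preserves the total degree over $k$.

Let $g$ be the genus of $X$, and fix a divisor $M$ on $X$ of degree $e>g$. For $i\geqslant 1$, the linear system $|iM|$ has at least $q^{ie-g}$ elements. Taking $D_1\in|iM|$ and $D_2\in|(N-i)M|$ for $0<i<N$, we obtain at least $(N-1)\,q^{Ne-2g}$ effective divisors on $Y$ of degree $Ne$ over $k$.

These divisors lie in at most $h=|\Pic^0(Y)|$ linear systems. If $\FF_{q^r}$ is the field of constants of $Y$, then each system is a projective space over $\FF_{q^r}$ of dimension at most $Ne/r$, so it has at most $2q^{Ne}$ elements. Thus $N-1\leqslant 2hq^{2g}$ for all $N$, which is absurd.
\end{proof}

\begin{theo}[{\cite[Theor.\,14]{Gor2}}]\label{theo:finite}
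If $k$ is finite, then $K^{*\,\bot}=K^*\cdot U$.
\end{theo}
\begin{proof}
Let $f\in K^{*\,\bot}$. As $\Pic(X)$ is finitely generated, there is a finite set $S$ of closed points that generates $\Pic(X)$ and contains the support of $\dv(f)$. Let $\Ab_S^*$ be the group of ideles that are units outside $S$, and put $K_S^*=K^*\cap\Ab_S^*$. Then $f\in\Ab_S^*$ and $\Ab_X^*=K^*\cdot\Ab_S^*$. The symbol of two units is trivial, so the pairing on $\Ab_S^*$ factors through the projection
$$
\pi\;:\;\Ab_S^*\longrightarrow V=\mbox{$\prod\limits_{x\in S}K_x^*/(K_x^*)^n$}\,.
$$
By Lemma~\ref{lem:U}(ii), the induced pairing on $V$ is non-degenerate and $|V|=n^{2|S|}$. An element of $\Ker(\pi)$ is orthogonal to $\Ab_S^*$. If it is orthogonal to $K^*$ too, then it is orthogonal to all ideles. Therefore
\begin{equation}\label{eq:kerpi}
K^{*\,\bot}\cap\Ker(\pi)\subset U\,.
\end{equation}

Consider the isotropic subgroup $W=\pi(K_S^*)$ of $V$. By~\eqref{eq:kerpi} and Lemma~\ref{lem:powers}, the kernel of $\pi$ on $K_S^*$ is $K_S^*\cap(K^*)^n=(K_S^*)^n$. Since $\Pic^0(X)$ is finite, $\dv(K_S^*)$ has finite index in the group of degree zero divisors supported on $S$. Hence $K_S^*\simeq k^*\times\Z^{|S|-1}$ and $|W|=n^{|S|}$.

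The group $W^\bot$ contains $W$ and embeds into $(V/W)^\vee$, which also has order $n^{|S|}$. So $W^\bot=W$. As $\pi(f)\in W^\bot$, there is $\varphi\in K_S^*$ with $\pi(f)=\pi(\varphi)$. Then $f/\varphi\in U$ by~\eqref{eq:kerpi}.
\end{proof}

We conclude with the application to class field theory given in~\cite[Cor.\,15]{Gor2}. Put $C_X=\Ab_X^*/K^*$, and let $G_K^{\rm ab}$ be the Galois group of the maximal abelian extension of $K$.

\begin{cor}
The tame symbol and Kummer theory give isomorphisms of topological groups
$$
C_X/n\stackrel{\sim}\longrightarrow\Hom\big(K^*/(K^*)^n,k^*\big)\stackrel{\sim}\longrightarrow G_K^{\rm ab}/n\,.
$$
\end{cor}
\begin{proof}
The first map is continuous, and it is injective by Theorem~\ref{theo:finite} and Lemma~\ref{lem:U}(ii). Its source is compact, because $\OO^*$ is compact and $\Pic(X)/n$ is finite. So it is a homeomorphism onto a closed subgroup. By Lemma~\ref{lem:powers}, this subgroup has trivial annihilator in $K^*/(K^*)^n$, so it is the whole group by Pontryagin duality. The second isomorphism is Kummer duality.
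\end{proof}

\end{document}
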